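\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\swapnumbers
\newtheorem{prop}[subsubsection]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\oH}{\overline{\mathcal H}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\euc}{\mathrm{euc}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imag}{Im}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[Einstein metrics on resolutions of cyclic singularities]
{Einstein metrics on resolutions of cyclic singularities: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
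Calderbank and Singer proved that every toric resolution $X$ of an isolated
cyclic quotient surface singularity carries ALE scalar-flat K\"ahler metrics,
and that when $c_1(X)<0$ one of these is conformal, on a neighbourhood of the
exceptional divisor, to a complete self-dual Einstein metric of negative
scalar curvature. We give a short proof of both statements, using only the
affine charts of $X$ and textbook curvature formulae.

The Einstein equation is reduced by linear algebra to one scalar identity. A
single Jacobian inequality controls the metric on the open orbit, along the
invariant curves and at the fixed points. The domain of the Einstein metric
is star-shaped, because its defining function has radial gradient.
\end{abstract}

\maketitle

\section{Introduction and main theorems}

For a cyclic group $\Gamma\subset SU(2)$, the minimal resolution of
$\C^2/\Gamma$ carries the asymptotically locally euclidean (ALE)
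hyperk\"ahler metrics of Gibbons and Hawking~\cite{GH}. For other cyclic
singularities the first Chern class rules out such metrics, and Calderbank
and Singer~\cite{CS} found two substitutes: scalar-flat K\"ahler (SFK)
metrics in all cases, and self-dual Einstein (SDE) metrics when $c_1<0$. The
latter are complete and live on simply connected $4$-manifolds whose second
Betti number can be as large as one likes. The purpose of this paper is to
give a simpler proof of these results, which are Theorems A and B
of~\cite{CS}.

\begin{result}\label{thma}
Let $\Gamma\subset U(2)$ be a finite cyclic group acting freely on
$\C^2\smallsetminus\{0\}$, and let $X\to\C^2/\Gamma$ be any toric resolution,
with exceptional fibre $E=S_1\cup\dots\cup S_k$. Then $X$ carries a
$k$-parameter family of complete toric ALE scalar-flat K\"ahler metrics $g$.
The areas of the curves $S_j$ may be any positive numbers, and in the linear
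coordinates $z$ of $\C^2$,
\begin{equation}\label{eq:ale}
\del^l(g-g_\euc)=O(|z|^{-2-l})\quad\text{as }|z|\to\infty,
\text{ for all }l\geq0.
\end{equation}
\end{result}

The Einstein metric comes from a distinguished member of this family.

\begin{result}\label{thmb}
Suppose in addition that $c_1(X)<0$. Then for one of the metrics $g$ of
Theorem~\ref{thma} there is a smooth function $F$ on $X$ such that
$X_+=\{F>0\}$ is a connected, relatively compact neighbourhood of $E$, $dF$
does not vanish on $Y=\{F=0\}$, and
\[
g_+=F^{-2}g
\]
is a complete self-dual Einstein metric on $X_+$, with $\Ric(g_+)=-6g_+$.
Moreover $X_+$ is diffeomorphic to $X$, and $Y$ to $S^3/\Gamma$.
\end{result}

The paper~\cite{CS} goes on to study deformations of $g_+$, a complex
hyperbolic variant and a partial converse. We do not discuss these here.

\vspace{5pt}
The original proof draws on several substantial results. The manifold is
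described by the theory of Orlik and Raymond~\cite{OR}. Joyce's
work~\cite{Joy} supplies a half-flat conformal structure, its K\"ahler
representative, its nondegeneracy, and criteria for extending it over the
special orbits. The Einstein equation comes from the theorem of Calderbank
and Pedersen~\cite{CP}. Finally, the zero set of the conformal factor is
located using the maximum principle and the Jordan curve theorem.

Other approaches have appeared since. Abreu and Sena-Dias~\cite{AS} obtained
Theorem~\ref{thma} from Donaldson's form~\cite{Don} of Joyce's construction,
the non-compact Delzant theorem and the Guillemin--Abreu boundary conditions
for symplectic potentials. Rollin and Singer~\cite{RS} computed the
asymptotics in holomorphic coordinates. The relation of the SDE metrics to
quaternion K\"ahler quotients is discussed in~\cite{BCGP}. Recently Araneda,
Lucietti and Rallabhandi~\cite{ALR} characterized these metrics, starting
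from Tod's local form of toric SDE metrics and analysing regularity along the
axis. Biquard and Gauduchon~\cite{BG} point out, without pursuing it, that a
variant of their ansatz gives another construction of the SFK metrics.

\vspace{5pt}
The metrics below are the known ones. Our formula~\eqref{eq:data} is that
of~\cite{AS}, written in the basis given by the coordinates of $\C^2$, and
$F$ is a multipole function of~\cite{CP}, in the form used in~\cite{ALR}. The
simplification is in the proof, and it occurs at three places.

First, the Einstein equation is checked without any normal form for SDE
metrics. If $g$ is SFK and $F$ is a Killing potential, then the trace-free
Ricci tensor of $F^{-2}g$ is either zero or invertible at each point, and it
annihilates $\grad F$ when the scalar curvature is constant
(Proposition~\ref{prop:einstein}). So only the scalar curvature has to be
computed, and this amounts to one $2\times2$ determinant. The criterion is an
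invariant form of a relation due to Przanowski and Tod~\cite{Prz,Tod}, to
whom the use of a Killing potential as conformal factor also goes back; see
\cite{Moy} for a related characterization.

Second, we build the K\"ahler form directly on the complex surface $X$, so
there is no manifold to reconstruct and no complex structure to identify.
Joyce's positivity argument, with some of the terms retained, gives a lower
bound for a Jacobian (Proposition~\ref{prop:jac}). This bound is exactly what
the inverse function theorem needs in each affine chart of $X$, axes and
origin included. No extension criterion is quoted.

Third, $-\grad F$ turns out to be the radial vector field of $\C^2/\Gamma$.
The topology of $X_+$ and $Y$ can be read off from this.

\vspace{5pt}
Section~\ref{sec:toric} fixes notation for toric resolutions, and
Section~\ref{sec:local} contains the two local computations. The theorems are
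proved in Section~\ref{sec:global}.

\subsection*{A note on conventions}
We write $\Delta=\tr\nabla d$. On a K\"ahler surface with its complex
orientation, $W^+$ vanishes if and only if the scalar curvature
does~\cite{Der}. Any metric conformal to an SFK metric is therefore self-dual
for the opposite orientation. As in~\cite{CS}, this is the orientation meant
in Theorem~\ref{thmb}.

\section{Toric resolutions}\label{sec:toric}

The facts in this section are standard; see~\cite[Chapters 2 and 3]{Ful}.
After a unitary change of coordinates, $\Gamma$ is generated by
$\mathrm{diag}(e^{2\pi i/p},e^{2\pi iq/p})$ with $p$ and $q$ coprime. Let
$\Lambda=\Z^2+\Z(1/p,q/p)$, a lattice of covolume $1/p$, and let
$T=\R^2/2\pi\Lambda$. We identify $X^\circ=(\C^\times)^2/\Gamma$ with
$\R^2\times T$ by
\[
(\log z_1,\log z_2)=\xi+i\theta .
\]

A toric resolution $\pi\colon X\to\C^2/\Gamma$, minimal or not, is given by
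vectors $\nu_j=(a_j,b_j)\in\Lambda$, $0\leq j\leq k+1$, such that
\[
\nu_0=(1,0),\qquad \nu_{k+1}=(0,1),\qquad \det(\nu_j,\nu_{j+1})=1/p,
\]
and $a_j,b_j>0$ for $1\leq j\leq k$. These vectors turn anticlockwise through
the first quadrant, and their determinants are multiples of $1/p$, so
\begin{equation}\label{eq:convex}
\det(\nu_i,\nu_l)\geq 1/p\quad\text{whenever }i<l.
\end{equation}

The surface $X$ is simply connected. It is the union of the dense open set
$X^\circ$ and a chain of curves $S_0,\dots,S_{k+1}$. It is covered by charts
$U_0,\dots,U_k$, each a copy of $\C^2$, where the coordinates $(w,w')$ on
$U_j$ are given by
\begin{equation}\label{eq:chart}
\xi+i\theta=\nu_j\log w+\nu_{j+1}\log w'.
\end{equation}
In this chart $S_j=\{w=0\}$ and $S_{j+1}=\{w'=0\}$, and the origin belongs to
no other chart. The functions $(|w|^2,|w'|^2)$ identify $U_j/T$ with the
closed quadrant. The map $\pi$ is proper, and is biholomorphic away from
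$E=\pi^{-1}(0)=S_1\cup\dots\cup S_k$. (If $k=0$, then $X=\C^2$ and $E$ is the
origin.) Finally, for $1\leq j\leq k$,
\begin{equation}\label{eq:ej}
\nu_{j-1}+\nu_{j+1}=e_j\nu_j,\qquad\text{where }e_j=-S_j\cdot S_j.
\end{equation}
By adjunction $c_1(X)\cdot S_j=2-e_j$, so $c_1(X)<0$ means that every
$e_j\geq3$.

\subsubsection{Notation}
For $0\leq j\leq k$ we put $\alpha_j=a_j-a_{j+1}$ and $\beta_j=b_{j+1}-b_j$.
Thus
\[
\nu_j-\nu_{j+1}=(\alpha_j,-\beta_j),\qquad
\textstyle\sum\alpha_j=\sum\beta_j=1.
\]
Sums with no indicated range run over $0\leq j\leq k$.

\section{Local constructions of SFK and SDE metrics}\label{sec:local}

\subsection{Scalar-flat K\"ahler metrics}

Let $\cH$ be the half-plane $\{(\eta,\rho):\rho>0\}$ and $\oH$ its closure in
$\R^2$. Put ${*}d\eta=d\rho$ and ${*}d\rho=-d\eta$. The following is
Donaldson's version~\cite{Don} of Joyce's construction.

\begin{prop}\label{prop:sfk}
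Let $\xi,x\colon\cH\to\R^2$ be smooth maps such that
\begin{equation}\label{eq:conj}
dx_1=-\rho\,{*}d\xi_2,\qquad dx_2=\rho\,{*}d\xi_1,
\end{equation}
and $d\xi_1\wedge d\xi_2=D\,d\eta\wedge d\rho$ with $D>0$. Give $\cH\times T$
the complex structure $J$ for which $\xi+i\theta$ are local holomorphic
coordinates. Then
\[
\omega=dx_1\wedge d\theta_1+dx_2\wedge d\theta_2
\]
is the K\"ahler form of an SFK metric $g$. We have
$\det(\del x/\del\xi)=\rho^2$ and $\grad x_n=\del/\del\xi_n$ for $n=1,2$, and
for any function $f(\eta,\rho)$,
\begin{equation}\label{eq:lap}
|df|^2=\frac{f_\eta^2+f_\rho^2}{\rho D},\qquad
\Delta f=\frac{f_{\eta\eta}+f_{\rho\rho}+f_\rho/\rho}{\rho D}.
\end{equation}
\end{prop}

\subsubsection{Proof}
Let $P=\del\xi/\del(\eta,\rho)$. Equation~\eqref{eq:conj} says that
$\del x/\del(\eta,\rho)$ is $\rho$ times the cofactor matrix $D(P^t)^{-1}$
of $P$. Hence
\[
M:=\del x/\del\xi=\rho D\,(PP^t)^{-1}
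\]
is symmetric and positive definite, with determinant $\rho^2$. So the closed
form $\omega$ is the K\"ahler form of
\[
g=d\xi^tM\,d\xi+d\theta^tM\,d\theta
 =\rho D\,(d\eta^2+d\rho^2)+d\theta^tM\,d\theta .
\]
The first expression gives $\grad x_n$, and the second gives~\eqref{eq:lap}.
The Ricci form is $-i\del\bar\del\log\det M$, so the scalar curvature is
$-\Delta\log\rho^2$. This is zero by~\eqref{eq:lap}.\qed

\subsection{Self-dual Einstein metrics}

The next result does not need torus symmetry.

\begin{prop}\label{prop:einstein}
Let $F$ be a smooth function on an SFK surface such that $J\grad F$ is a
Killing field and $dF\neq0$ on a dense set. If
\[
\kappa=|dF|^2-\tfrac12F\Delta F
\]
is constant, then $F^{-2}g$ is an SDE metric on $\{F\neq0\}$, with Einstein
constant $-3\kappa$.
\end{prop}

\subsubsection{Proof}
The formula for the Ricci tensor under a conformal change \cite[1.159]{Bes}
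can be written
\[
\Ric(F^{-2}g)=F^{-1}B-3\kappa F^{-2}g,\qquad
B=F\Ric+2\nabla dF-\tfrac12(\Delta F)g .
\]
We must show that $B=0$. Let $V=\grad F$. Since $JV$ is Killing, $\nabla dF$
is $J$-invariant. Thus $B$ is symmetric and $J$-invariant, and it is
trace-free because $g$ is scalar-flat. Its eigenvalues at a point are
therefore $\lambda,\lambda,-\lambda,-\lambda$ for some $\lambda$, so $B$
vanishes wherever it has a nontrivial kernel.

The Killing field $JV$ satisfies $\tr\nabla^2(JV)=-\Ric(JV)$, whence
$\tr\nabla^2V=-\Ric(V)$. As $V$ is a gradient, Bochner's identity gives
$\tr\nabla^2V=\grad\Delta F+\Ric(V)$. So
$\Ric(V,\cdot)=-\frac12d\Delta F$, and
\[
B(V,\cdot)=-\tfrac12F\,d\Delta F+d|dF|^2-\tfrac12(\Delta F)\,dF=d\kappa=0 .
\]
Hence $B=0$ on the dense set where $V\neq0$, and so everywhere.\qed

\section{The complete SFK and SDE metrics}\label{sec:global}

\subsection{The ALE metrics}

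Choose real numbers $y_0<y_1<\dots<y_k$, and let $y_{-1}=-\infty$ and
$y_{k+1}=+\infty$. On $\oH$ put
\[
r_j=\sqrt{(\eta-y_j)^2+\rho^2},\qquad
u_j=r_j+(\eta-y_j),\qquad v_j=r_j-(\eta-y_j)
\]
for $0\leq j\leq k$, so that $u_jv_j=\rho^2$. Define $\xi$ on $\cH$, and $x$
on $\oH$, by
\begin{equation}\label{eq:data}
\begin{aligned}
|z_1|^2=e^{2\xi_1}&=\textstyle\prod u_j^{\alpha_j},\qquad&
2x_1&=\textstyle\sum\beta_ju_j,\\
|z_2|^2=e^{2\xi_2}&=\textstyle\prod v_j^{\beta_j},&
2x_2&=\textstyle\sum\alpha_jv_j.
\end{aligned}
\end{equation}
In vector form, the left-hand column reads
\begin{equation}\label{eq:xi}
2\xi=\nu_{k+1}\log\rho^2+\textstyle\sum(\nu_j-\nu_{j+1})\log u_j .
\end{equation}
Differentiation gives
\begin{equation}\label{eq:duv}
r_j\,du_j=u_j\,d\eta+\rho\,d\rho,\qquad r_j\,dv_j=-v_j\,d\eta+\rho\,d\rho .
\end{equation}
It follows that $\rho\,{*}d\log u_j=dv_j$ and $\rho\,{*}d\log v_j=-du_j$, so
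\eqref{eq:conj} holds.

We next need $D>0$. The following sharper statement is obtained by the
argument of \cite[Lemma 3.3.2]{Joy}, written as a double integral much as
in~\cite{CS}. We compare $2$-forms using the orientation $d\eta\wedge d\rho$.

\begin{prop}\label{prop:jac}
For each $j=0,\dots,k$, we have on $\cH$
\[
4p\,d\xi_1\wedge d\xi_2\;\geq\;d\log u_j\wedge d\log v_j\;>\;0 .
\]
\end{prop}

\subsubsection{Proof}
Fix a point of $\cH$ and write
$(\eta-y_j,\rho)=r_j(\cos\phi_j,\sin\phi_j)$, so that
\[
0=:\phi_{-1}<\phi_0<\dots<\phi_k<\phi_{k+1}:=\pi .
\]
Let $\gamma(t)=\cos t\,d\eta+\sin t\,d\rho$. By~\eqref{eq:duv},
\[
\rho\,d\log u_j=\int_0^{\phi_j}\gamma(t)\,dt,\qquad
\rho\,d\log v_j=\int_{\phi_j}^{\pi}\gamma(t)\,dt .
\]
Hence \eqref{eq:xi} gives $2\rho\,d\xi=\int_0^\pi\nu(t)\gamma(t)\,dt$, where
$\nu(t)=\nu_i$ for $\phi_{i-1}<t<\phi_i$. Since
$\gamma(s)\wedge\gamma(t)=\sin(t-s)\,d\eta\wedge d\rho$ is positive for
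$0<s<t<\pi$, we obtain from~\eqref{eq:convex}
\begin{align*}
4\rho^2\,d\xi_1\wedge d\xi_2
&=\iint_{s<t}\det\bigl(\nu(s),\nu(t)\bigr)\,\gamma(s)\wedge\gamma(t)\,ds\,dt\\
&\geq\frac1p\iint_{s<\phi_j<t}\gamma(s)\wedge\gamma(t)\,ds\,dt
=\frac{\rho^2}{p}\,d\log u_j\wedge d\log v_j ,
\end{align*}
and the last integral is positive.\qed

\vspace{5pt}
Proposition~\ref{prop:sfk} now gives an SFK metric $g$ on $\cH\times T$.
Before identifying this space with $X^\circ$, we examine \eqref{eq:data} at
infinity.

\begin{prop}\label{prop:inf}
As $r_0\to\infty$, $|z|^2/2r_0\to1$. For large $r_0$ we have
$2x_n=(1+\eps_n(z))|z_n|^2$, where $\eps_1,\eps_2$ are smooth torus-invariant
functions outside a ball in $\C^2$, with $\del^l\eps_n=O(|z|^{-2-l})$ for all
$l\geq0$.
\end{prop}

\subsubsection{Proof}
Use the coordinates $s=1/r_0$ and $t=(\eta-y_0)/r_0$. Call a function a
\emph{unit} if it extends smoothly to a neighbourhood of the segment
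$I=\{0\}\times[-1,1]$ in the $(s,t)$-plane and equals $1$ on $I$. With
$d_j=y_j-y_0$, the functions
\[
\frac{r_j}{r_0}=\sqrt{1-2d_jst+d_j^2s^2},\qquad
\frac{u_j}{u_0}=\frac{v_0}{v_j}=\frac{u_j+v_0}{u_0+v_j}
=\frac{r_j/r_0+1-d_js}{r_j/r_0+1+d_js}
\]
are units. Since $\sum\alpha_j=\sum\beta_j=1$, so are $|z_1|^2/u_0$,
$2x_1/u_0$, $|z_2|^2/v_0$ and $2x_2/v_0$. Now $u_0=(1+t)r_0$ and
$v_0=(1-t)r_0$, so $|z|^2/2r_0$ is a unit, which proves the first claim. It
also follows that
\[
(s,t)\mapsto(s',t')=
\Bigl(\frac2{|z|^2},\frac{|z_1|^2-|z_2|^2}{|z|^2}\Bigr)
\]
is smooth near $I$, fixes $I$ pointwise, and has Jacobian $1$ along $I$. It
is therefore a diffeomorphism between neighbourhoods of $I$. Thus the unit
$2x_n/|z_n|^2$ equals $1+\eps_n$, where $\eps_n$ is $s'$ times a smooth
function of $(s',t')$. The estimates follow because $s'$ and $t'$ are smooth
on $\C^2\smallsetminus\{0\}$ and homogeneous of degrees $-2$ and $0$.\qed

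\begin{prop}\label{prop:global}
The map $\xi\colon\cH\to\R^2=X^\circ/T$ is a diffeomorphism. It extends to a
homeomorphism $\oH\to X/T$, under which $S_j/T$ corresponds to
$\{\rho=0,\ y_{j-1}\leq\eta\leq y_j\}$. The $r_j$ become smooth functions on
$X$, and $g$ extends from $X^\circ$ to a smooth K\"ahler metric on $X$.
\end{prop}

\subsubsection{Proof}
Let $V_j$ be the union of $\cH$ and the boundary interval
$y_{j-1}<\eta<y_{j+1}$. The open sets $V_0,\dots,V_k$ cover $\oH$. Fix $j$,
and use $(u,v)=(u_j,v_j)$ to identify $V_j$ with a relatively open subset of
the closed quadrant. We have
\[
\eta=y_j+\tfrac12(u-v),\qquad\rho^2=uv,\qquad r_j=\tfrac12(u+v),
\]
and $r_i>0$ on $V_j$ for $i\neq j$. So all the $r_i,u_i,v_i$, and hence $x$,
are smooth functions of $(u,v)$ on $V_j$, up to the boundary. Also $u_i>0$ on
$V_j$ for $i<j$, and $v_i>0$ for $i>j$. Substituting $u_i=\rho^2/v_i$ for
$i>j$ in~\eqref{eq:xi} gives
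\[
2\xi=\nu_j\log u+\nu_{j+1}\log v
+\sum_{i<j}(\nu_i-\nu_{i+1})\log u_i-\sum_{i>j}(\nu_i-\nu_{i+1})\log v_i .
\]
Comparing this with~\eqref{eq:chart}, we find that
\begin{equation}\label{eq:ww}
|w|^2=Au,\qquad|w'|^2=A'v,
\end{equation}
where $A$ and $A'$ are smooth and positive on $V_j$. This extends $\xi$ to a
map $V_j\to U_j/T$. By continuity the extensions agree on overlaps, so they
define a map $\Psi\colon\oH\to X/T$.

By~\eqref{eq:chart},
$4p\,d\xi_1\wedge d\xi_2=d\log|w|^2\wedge d\log|w'|^2$. So
Proposition~\ref{prop:jac} says precisely that
\[
\det\frac{\del(|w|^2,|w'|^2)}{\del(u,v)}\geq AA'
\]
on $\cH$, and therefore on all of $V_j$. We may thus apply the inverse
function theorem to~\eqref{eq:ww} at any point of $V_j$, extending $A$ and
$A'$ across the boundary if necessary. Since \eqref{eq:ww} preserves the sign
of each coordinate, $\Psi$ is a local homeomorphism, and its local inverses
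express $u,v$ as smooth functions of $|w|^2,|w'|^2$.

The function $|z|^2$ is continuous on $X/T$, so $\Psi$ is proper by
Proposition~\ref{prop:inf}. Hence $\Psi$ is a covering of the connected space
$X/T$. The origin of $U_0$ has just one preimage, the point $u=v=0$ of $V_0$,
so $\Psi$ is a homeomorphism. The assertions about $\xi$ and $S_j$ now follow
from~\eqref{eq:ww}. Moreover every smooth function of $(u,v)$ on $V_j$ is
smooth on the corresponding open subset of $X$. This applies to the $r_i$,
and to $A$ and $A'$.

It remains to extend $\omega$. In the chart $U_j$,
\[
\omega=d(x\cdot\nu_j)\wedge d\arg w+d(x\cdot\nu_{j+1})\wedge d\arg w' .
\]
On the boundary interval $y_{l-1}<\eta<y_l$, where $0\leq l\leq k+1$,
\eqref{eq:data} gives
\begin{equation}\label{eq:edge}
\del_\eta x=\Bigl(\sum_{i<l}\beta_i,\,-\sum_{i\geq l}\alpha_i\Bigr)
=(b_l,-a_l),
\end{equation}
which is orthogonal to $\nu_l$. So in $V_j$, the function $x\cdot\nu_j$ is
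constant on $\{u=0\}$ and $x\cdot\nu_{j+1}$ is constant on $\{v=0\}$.
By~\eqref{eq:ww} they differ by constants from $L|w|^2$ and $L'|w'|^2$
respectively, with $L$ and $L'$ smooth. Therefore
\[
\omega=d\bigl(L\Imag(\bar w\,dw)+L'\Imag(\bar w'\,dw')\bigr)
\]
is smooth. By continuity it is a closed semipositive $(1,1)$-form. Since
$\det(\del x/\del\xi)=\rho^2=uv$, the ratio of $\omega^2/2$ to the euclidean
volume form of $U_j$ is
\[
\frac{uv}{p^2|w|^2|w'|^2}=\frac1{p^2AA'} .
\]
This never vanishes, so $\omega$ is a K\"ahler form on $X$.\qed

\subsubsection{Proof of Theorem~\ref{thma}}
The metric $g$ is scalar-flat on $X^\circ$, and hence on $X$. By
Proposition~\ref{prop:inf}, outside a compact set,
\[
\omega=\omega_\euc+\tfrac12\,d\bigl(\eps_1\Imag(\bar z_1\,dz_1)
+\eps_2\Imag(\bar z_2\,dz_2)\bigr).
\]
This gives~\eqref{eq:ale}, and in particular completeness. For
$1\leq j\leq k$, the restriction of $\omega$ to $S_j$ is
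$d(x\cdot\nu_{j+1})\wedge d\arg w'$, and
$\del_\eta(x\cdot\nu_{j+1})=-1/p$ there by~\eqref{eq:edge}. So $S_j$ has area
$2\pi(y_j-y_{j-1})/p$, and these $k$ positive numbers can be chosen
freely.\qed

\subsubsection{Remark}
If $c_1(X)=0$, then all $e_j=2$, so $\alpha_j=\beta_j=1/(k+1)$ and
$\rho^2=|z_1z_2|^2$. The Ricci form $-i\del\bar\del\log\rho^2$ then vanishes.
As $X$ is simply connected, $g$ is hyperk\"ahler precisely when $c_1(X)=0$.

\subsection{The Einstein metric}

Assume from now on that $c_1(X)<0$. By~\eqref{eq:ej},
\[
\alpha_{j-1}-\alpha_j=(e_j-2)a_j>0,\qquad
\beta_j-\beta_{j-1}=(e_j-2)b_j>0
\]
for $1\leq j\leq k$. Also $\alpha_k=a_k>0$ and $\beta_0=b_1>0$. So the
$\alpha_j$ are positive and decreasing, and the $\beta_j$ are positive and
increasing. The numbers
\begin{equation}\label{eq:choice}
m_j=\frac{\alpha_j+\beta_j}2,\qquad
y_j=\frac{\beta_j-\alpha_j}{\beta_j+\alpha_j}
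\end{equation}
therefore satisfy
\[
-1<y_0<\dots<y_k<1,\qquad m_j>0,\qquad
\textstyle\sum m_j=1,\qquad\sum m_jy_j=0 .
\]
Let $g$ be the metric of Theorem~\ref{thma} determined by these $y_j$, and
put
\begin{equation}\label{eq:F}
F=1-\textstyle\sum m_jr_j .
\end{equation}
This function is smooth on $X$ by Proposition~\ref{prop:global}.

\subsubsection{Proof of Theorem~\ref{thmb}}
From \eqref{eq:data} and~\eqref{eq:choice},
\[
F=\mathrm{const}-(x_1+x_2),\qquad
G:=x_2-x_1=-\eta-\textstyle\sum m_jy_jr_j .
\]
Hence $-\grad F=\del/\del\xi_1+\del/\del\xi_2$. By continuity, $-\grad F$ is
the radial vector field on all of
$X\smallsetminus E=(\C^2\smallsetminus\{0\})/\Gamma$. In particular
$dF\neq0$ outside $E$, and
$J\grad F=-(\del/\del\theta_1+\del/\del\theta_2)$ is a Killing field.

We compute $\kappa$ on $X^\circ$. The elementary identities
\[
y_j\,\del_\eta r_j=(\eta\,\del_\eta+\rho\,\del_\rho-1)r_j,\qquad
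y_j\,\del_\rho r_j=(\eta\,\del_\rho-\rho\,\del_\eta)r_j
\]
give $G_\eta=\eta F_\eta+\rho F_\rho-F$ and
$G_\rho=\eta F_\rho-\rho F_\eta$. On the other hand,
$dG\wedge dF=2\,dx_1\wedge dx_2=2\rho^2D\,d\eta\wedge d\rho$. Therefore
\[
2\rho^2D=G_\eta F_\rho-G_\rho F_\eta=\rho(F_\eta^2+F_\rho^2)-FF_\rho .
\]
Each $r_j$, and hence $F$, satisfies
$f_{\eta\eta}+f_{\rho\rho}=f_\rho/\rho$. So by~\eqref{eq:lap},
\[
\kappa=|dF|^2-\tfrac12F\Delta F
=\frac{\rho(F_\eta^2+F_\rho^2)-FF_\rho}{\rho^2D}=2 .
\]
By continuity $\kappa=2$ on $X$. Proposition~\ref{prop:einstein} now shows
that $g_+=F^{-2}g$ is self-dual Einstein, with $\Ric(g_+)=-6g_+$.

Next we describe $X_+$. On $E$ we have $\rho=0$ and $|\eta|<1$, so
\[
\textstyle\sum m_jr_j=\sum m_j|\eta-y_j|<\sum m_j(1-\eta y_j)=1 .
\]
Thus $F>0$ on $E$, and hence for small $|z|$, since $\pi$ is proper. Also
$F\to-\infty$ as $|z|\to\infty$. Since $F$ has strictly negative derivative
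along each ray of $\C^2/\Gamma$, it has exactly one zero on each ray, and
this zero is simple. So $Y$ is the radial graph of a smooth positive function
on $S^3/\Gamma$, and $X_+$ is the preimage under $\pi$ of the bounded
star-shaped region inside it. A radial stretch, equal to the identity near
$E$, maps $X_+$ diffeomorphically onto $X$. In particular $X_+$ is connected.

Finally, $\log F$ is a proper function on $X_+$, and
$|d\log F|_{g_+}=|dF|_g$ is bounded because $X_+$ is relatively compact in
$X$. Closed $g_+$-bounded subsets of $X_+$ are therefore compact, and $g_+$
is complete.\qed

\subsubsection{Remark}
For $k\geq1$, the metric $g_+$ is not K\"ahler for any complex structure. A
half-flat K\"ahler--Einstein metric with negative scalar curvature is locally
complex hyperbolic. The complete, simply connected manifold $X_+$ would then
be contractible, whereas $b_2(X_+)=k$.

\subsubsection{Example}
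For $X=\C^2$ we have $k=0$ and $y_0=0$. Then $g$ is flat,
$F=1-\frac12|z|^2$, and $g_+$ is the ball model of hyperbolic space. For the
total space of $\mathcal O(-p)$ we have $k=1$ and $\nu_1=(1/p,1/p)$, so
\[
y_1=-y_0=1-2/p,\qquad F=1-\tfrac12(r_0+r_1).
\]
The requirement $y_0<y_1$ is the condition $p\geq3$, and $X_+/T$ is half of
an ellipse with foci $y_0$ and $y_1$. Here $g$ and $g_+$ are the metrics of
LeBrun~\cite{LeB} and Pedersen~\cite{Ped}.

\end{document}
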